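# Powers of the interlayer hopping in the c-axis optical conductivity of multilayer metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal state $c$-axis conductivity is calculated at weak interlayer hopping $t$ for a metal with any number $N$ of layers per unit cell. For two layers, Atkinson and Carbotte found an interband term of order $t^2$ and a Drude term of order $t^4$. We determine the order of the zero-temperature Drude weight for every generic stack, with or without a mirror plane. For inequivalent layers it changes from $t^{2N}$ to $t^{2N-r}$ when the Fermi lines of two layers a distance $r$ apart cross. With a mirror plane the exponent can be a half-integer, and it is never less than $3N/4$. The interband term at frequency $\omega$ is of order $t^{2r}$, where $r$ is the shortest distance between two layers that allow a transition at $\omega$. In the plane-chain model with crossing Fermi lines the Drude weight is of order $t^3$. There we obtain the low-frequency response in closed form, for any ratio of hopping to scattering rate.

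## I. Introduction

The $c$-axis spectrum of YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) consists largely of a broad background, in which a pseudogap opens at low doping [1]. Atkinson and Carbotte [2] showed that such a spectrum need not imply incoherent tunnelling. In their model, plane and chain layers alternate and are coupled by a coherent hopping $t$. Interband transitions, of order $t^2$, then outweigh the Drude term, of order $t^4$. The same powers underlie later work on the resistivity and the superconducting state [3,4].

The power $t^4$ comes from an expansion in $t$ divided by the energy difference of the layers. As Ref. [2] notes, the expansion fails where the two Fermi lines approach each other. This happens in the model proposed there for optimal doping, in which the lines cross, and that case was treated numerically. Real unit cells also contain more than two layers, some of them related by symmetry.

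Other work has addressed parts of the problem. The bilayer response was studied by Gartstein, Rice and van der Marel [5], and with local fields and vertex corrections by Chaloupka, Bernhard and Munzar [6]. Beck et al. [7] obtained a non-Drude term from the momentum dependence of the velocity. Bistritzer and MacDonald [8] found that lowest-order tunnelling between twisted layers is concentrated at intersections of Fermi lines. Finally, a periodic chain with $N$ distinct site energies has bandwidths and velocities of order $t^N$ [9,10]. This essentially gives a Drude weight $t^{2N}$ for disjoint Fermi lines. We know of no corresponding result for crossing lines, where the site energies pass through a degeneracy and no expansion in $t$ is uniform.

We ask two questions. What powers replace $t^2$ and $t^4$ in a general stack? And when does a Drude peak stand out from the background if the Fermi lines cross?

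Our main result is that the Drude weight of a generic stack is of order $t^\alpha$, where $\alpha$ is the smallest entry of the following table that occurs on the Fermi surface. Distances are counted in layers, and $r\le N/2$.

| Part of the Fermi surface | Exponent |
|---|---|
| Line of a single layer | $2N$ |
| Line shared by mirror partners $r$ apart | $2N-2r$ |
| Crossing of two single layers $r$ apart | $2N-r$ |
| Crossing that involves mirror partners | $\max\{2n_3,\ n_2+\frac{n_1+3n_3}{2},\ 2n_2+n_3,\ 3n_2\}$ |

In the last row the layers that take part divide the period into intervals $n_1,n_2,n_3,n_2$, with $0\le n_1\le n_3$. We find the coefficient in the first three cases, and matching upper and lower bounds in the fourth.

Section II defines the model. Section III solves the plane-chain model with crossing Fermi lines at finite scattering rate. Section IV treats the interband and Drude terms for any $N$ in the clean limit, and Sec. V adds mirror symmetry. A sum rule is given in Sec. VI, and the results are discussed in Sec. VII.

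## II. Conductivity in a multilayer system

This section collects the formulas and assumptions used below. We set $\hbar=1$. Layer $l$ lies at height $z_l$, with $z_{l+N}=z_l+d$. At in-plane momentum $\mathbf k$ the Hamiltonian is

$$(H\psi)_l=\xi_l(\mathbf k)\psi_l+t_l\psi_{l+1}+t_{l-1}\psi_{l-1},\qquad t_l=t\,\eta_l(\mathbf k). \tag{1}$$

The dispersions $\xi_l$, measured from the chemical potential, and the form factors $\eta_l>0$ are smooth in $\mathbf k$ and have period $N$ in $l$. We write $\theta=k_zd$, and $\langle\cdots\rangle$ denotes the average over $\theta$. The Bloch matrix is $h(\mathbf k,\theta)$, its eigenvalues are $E_m$, and the velocity is $v=i[H,z]$.

With spin included, the Kubo formula of Ref. [2] reads

$$\mathrm{Re}\,\sigma(\omega)=\frac{e^2}{8\pi^3d}\int d^2k\int dE\;W(E)\,\big\langle \mathrm{Tr}\,[A(E)\,v\,A(E+\omega)\,v]\big\rangle . \tag{2}$$

Here $A$ is the spectral function and $W(E)=[f(E)-f(E+\omega)]/\omega$ has unit integral. In the clean limit at zero temperature, $\mathrm{Re}\,\sigma=\pi D\,\delta(\omega)+\sigma_{\rm inter}$, with

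$$\sigma_{\rm inter}(\omega)=\frac{e^2}{2\pi d\,\omega}\int d^2k\,\Big\langle\sum_{E_m<0<E_{m'}}|v_{mm'}|^2\,\delta(\omega-E_{m'}+E_m)\Big\rangle , \tag{3}$$

$$D=\frac{e^2d}{2\pi^2}\,\mathcal D,\qquad \mathcal D=\int d^2k\sum_m\big\langle \nu_m^2\,\delta(E_m)\big\rangle,\qquad \nu_m=\partial_\theta E_m . \tag{4}$$

We use two standard facts about periodic tridiagonal matrices [11]. The eigenvalues are simple for $\sin\theta\neq0$, and

$$\det(E-h)=P(E)-2\Lambda\cos\theta,\qquad \Lambda=t_1\cdots t_N, \tag{5}$$

where $P$ does not depend on $\theta$. At given $\mathbf k$ there is therefore at most one pair $\pm\theta$ of zero-energy Bloch waves. Integration over $\theta$ gives

$$\mathcal D=\frac1\pi\int d^2k\;|\nu(\mathbf k)|,\qquad |\nu(\mathbf k)|=\frac{\sqrt{4\Lambda^2-P(0)^2}}{|P'(0)|}, \tag{6}$$

with $\nu=0$ where the radicand is negative.

The stack has a mirror plane if $\xi_{l_0-l}=\xi_l$ and $t_{l_0-l-1}=t_l$ for some $l_0$. Layers related by lattice translations or by this reflection are said to be of the same *type*. The Fermi line of a layer is the set $\xi_l=0$. We call the stack *generic* if

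1. $\nabla\xi_l\ne0$ on each Fermi line;
2. lines of different types meet only with $J=|\nabla\xi_l\times\nabla\xi_{l'}|\neq0$;
3. no point lies on lines of three types.

By Sard's theorem these conditions hold for almost every choice of the on-site energies of the types. They are assumed throughout, as is the existence of at least one Fermi line.

In estimates, the in-plane bandwidth is the unit of energy and $C$ denotes constants independent of $t$. We write $\simeq$ when a ratio tends to one as $t\to0$, and $\asymp$ when it stays between positive constants.

## III. Plane-chain model

We begin with the model of Ref. [2], for which

$$h=\begin{pmatrix}\xi_1&\tau\\ \tau&\xi_2\end{pmatrix},\qquad \tau=2t\cos\frac\theta2,\qquad v=-td\,\sin\frac\theta2\;\hat\sigma_x , \tag{7}$$

and we suppose that the Fermi lines cross. For the optimal-doping parameters of that paper they do so at four points, where $\cos k_y=0.65$ and $\cos k_x\approx-0.45$.

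The two layers may have different scattering rates, $\hat\Gamma=\mathrm{diag}(\Gamma_1,\Gamma_2)$. Then $G_\pm=(E-h\pm i\hat\Gamma)^{-1}$ and $A=i(G_+-G_-)=2G_+\hat\Gamma G_-$. Ladder corrections from point impurities in the layers vanish, since $G_\pm$ is even in $\theta$ and $v$ is odd. We let $t\to0$ with $\Gamma_j/t>0$, $\omega/t$ and $k_BT/t$ fixed.

Dyson's equation and $\|G_\pm\|\le1/\min\Gamma_j$ show that row $j$ of $G_\pm$ is bounded by $C/|E-\xi_j+i\Gamma_j|$. Hence

$$\big|\mathrm{Tr}[A(E)\hat\sigma_xA(E+\omega)\hat\sigma_x]\big|\le\frac{Ct^2}{[t^2+(\xi_1-E)^2]\,[t^2+(\xi_2-E)^2]} . \tag{8}$$

The weight $W$ confines $E$ to $O(t)$, with exponentially small tails. Away from the crossings, (8) integrates over $\mathbf k$ to $O(t)$. Near a crossing we use $(\xi_j-E)/t$ as coordinates, and (8) permits dominated convergence. Thus

$$\mathrm{Re}\,\sigma\simeq\frac{e^2d\,t^2}{8\pi^3}\sum_{\rm crossings}\frac1J\,\Big\langle I\sin^2\frac\theta2\Big\rangle,\qquad I=\int d\xi_1d\xi_2\,\mathrm{Tr}[A(0)\hat\sigma_xA(\omega)\hat\sigma_x]. \tag{9}$$

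At $\tau=0$ the integral is $I=8\pi^2$. We subtract this case from the integrand and write $A$ in terms of $G_\pm$. Each subtracted term is $O(|\xi_1\xi_2|^{-2})$ and can be integrated separately. The $G_+G_+$ and $G_-G_-$ terms give zero, because they are analytic in a half plane of $\xi_1$. After shifting both $\xi_j$ by $\omega/2$, we are left with $I=8\pi^2+2\,\mathrm{Re}\,K$, where

$$K=\int d\xi_1d\xi_2\left[\frac{b_1b_2'+b_2b_1'+2\tau^2}{(b_1b_2-\tau^2)(b_1'b_2'-\tau^2)}-\frac1{b_1b_2'}-\frac1{b_2b_1'}\right]. \tag{10}$$

Here $b_j=-\xi_j-i\gamma_j/2$, $b_j'=-\xi_j+i\gamma_j/2$ and

$$\gamma_j=2\Gamma_j-i\omega .$$

The function $K(\gamma_1,\gamma_2)$ is analytic for $\mathrm{Re}\,\gamma_j>0$, so it is enough to find it for positive $\gamma_j$, where it is real. Multiplying $(\xi_1,\gamma_1)$ by $\lambda>0$ and dividing $(\xi_2,\gamma_2)$ by $\lambda$ changes neither the integrand nor the measure. We may therefore take $\gamma_1=\gamma_2=\gamma$.

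The spectral function is then diagonal in the band basis. With $\delta=\xi_1-\xi_2$ and $\epsilon^2=\delta^2+4\tau^2$, the matrix $\hat\sigma_x$ has diagonal elements $\pm2\tau/\epsilon$ and off-diagonal elements of modulus $|\delta|/\epsilon$. Integration over $(\xi_1+\xi_2)/2$ convolves two Lorentzians, and

$$I=\int d\delta\left[\frac{8\tau^2}{\epsilon^2}\,\frac{4\pi}{\gamma}+\frac{2\delta^2}{\epsilon^2}\,\frac{4\pi\gamma}{\gamma^2+\epsilon^2}\right]=8\pi^2\sqrt{1+\frac{4\tau^2}{\gamma^2}} . \tag{11}$$

It follows that $K=4\pi^2\big[\sqrt{1+4\tau^2/(\gamma_1\gamma_2)}-1\big]$ for all $\mathrm{Re}\,\gamma_j>0$. Substitution in (9), with $u=\cos(\theta/2)$, gives

$$\boxed{\ \mathrm{Re}\,\sigma(\omega)\simeq\sigma_0\,\mathrm{Re}\,F\!\left(-\frac{16t^2}{\gamma_1\gamma_2}\right),\qquad \sigma_0=\frac{e^2d\,t^2}{2\pi}\sum_{\rm crossings}\frac1J\ } \tag{12}$$

where

$$F(\zeta)=\frac4\pi\int_0^1\sqrt{(1-u^2)(1-\zeta u^2)}\,du={}_2F_1\!\left(-\tfrac12,\tfrac12;2;\zeta\right).$$

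The band structure enters only through the height $\sigma_0$ of the background, and the temperature only through the $\Gamma_j$. At zero frequency,

$$\frac{\sigma(0)}{\sigma_0}\approx\begin{cases}1+\dfrac{t^2}{2\Gamma_1\Gamma_2}, & t^2\ll\Gamma_1\Gamma_2,\\[2mm] \dfrac{8t}{3\pi\sqrt{\Gamma_1\Gamma_2}}, & t^2\gg\Gamma_1\Gamma_2 .\end{cases} \tag{13}$$

A Drude peak thus stands out from the background once $t$ exceeds the geometric mean of the two rates.

When $\Gamma_j/t\to0$, Eq. (12) separates into a delta function and an interband term:

$$D\simeq\frac{16}{3\pi}\,t\,\sigma_0,\qquad \frac{\sigma_{\rm inter}}{\sigma_0}\simeq\begin{cases}\dfrac{\omega}{4t}\,F\!\left(\dfrac{\omega^2}{16t^2}\right), & \omega<4t,\\[2mm] F\!\left(\dfrac{16t^2}{\omega^2}\right), & \omega>4t .\end{cases} \tag{14}$$

The Drude weight is of order $t^3$. The linear onset, seen numerically in Ref. [2] and familiar from tilted nodal lines [12], has slope $\sigma_0/4t$.

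## IV. Clean limit

We now allow any $N$, and work at zero temperature without scattering.

### A. Interband term

Let $\Omega_{l,r}=|\xi_l-\xi_{l+r}|$. Let $S_r$ be the compact set of values that it takes, for any $l$, on the region $\xi_l\xi_{l+r}\le0$. These are the transition frequencies between uncoupled layers $r$ apart. Take a continuous function $\varphi(\omega)$ whose compact support lies in $\omega>0$ and avoids $S_1,\dots,S_{r-1}$. We calculate $\int\varphi\,\sigma_{\rm inter}\,d\omega$.

Fix $\mathbf k_0$ and group the layers by the value of $\xi_l(\mathbf k_0)$. For $\mathbf k$ near $\mathbf k_0$ and small $t$, each group $A$ has an isolated part of the spectrum, with projector $\Pi_A=\oint(\zeta-H)^{-1}d\zeta/2\pi i$.

Expand both resolvents in $\Pi_Av\Pi_B$ in powers of $t$. Each term is a walk along the stack, one step of which is supplied by $v$. The first contour integral vanishes unless the walk visits $A$ before that step, and the second unless it visits $B$ afterwards. Hence $\Pi_Av\Pi_B=O(t^n)$, where $n$ is the distance between the groups.

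If the neighbourhood and $t$ are small enough, the pair can contribute to (3) only when $\xi_A\le0\le\xi_B$ at $\mathbf k_0$ and $\xi_B-\xi_A$ lies in the support of $\varphi$. By the choice of $\varphi$ this forces $n\ge r$. Finitely many neighbourhoods cover the zone, so the $\mathbf k$ integrand is $O(t^{2r})$ uniformly, and we may take its limit pointwise.

At almost every $\mathbf k$ no $\xi_l$ vanishes. The frequency factor then has the same limit for all transitions from $A$ to $B$. Their squared matrix elements add up to the squared Hilbert-Schmidt norm of $\Pi_Av\Pi_B$ per cell. Only straight walks of $r$ steps survive, and their interior layers belong to neither group. The residues give the amplitude $t^rM_{l,r}$, up to a phase, with

$$M_{l,r}=\eta_l\cdots\eta_{l+r-1}\sum_{q=0}^{r-1}(z_{l+q+1}-z_{l+q})\prod_{p=1}^{q}\frac1{\xi_l-\xi_{l+p}}\prod_{p=q+1}^{r-1}\frac1{\xi_{l+r}-\xi_{l+p}} . \tag{15}$$

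Therefore

$$\lim_{t\to0}\,t^{-2r}\!\int\varphi\,\sigma_{\rm inter}\,d\omega=\frac{e^2}{2\pi d}\sum_{l=1}^N\int_{\xi_l\xi_{l+r}<0}\!d^2k\;M_{l,r}^2\,\frac{\varphi(\Omega_{l,r})}{\Omega_{l,r}} . \tag{16}$$

In summary, the spectrum consists of windows of order $t^2,t^4,\dots$, up to $r=\lfloor N/2\rfloor$, and true gaps outside all the $S_r$. Suppose, for example, that the closest layers with a common Fermi point are $r>1$ apart, and that their lines cross there. At the crossing all terms of (15) have the same sign. The clean metal then has a pseudogap with a nonzero floor of order $t^{2r}$.

### B. Drude term

We divide the zone with a smooth partition of unity and write $\mathcal D[\chi]$ for the part of (4) weighted by one function $\chi\geq 0$. Each crossing has its own small patch, with $\chi=1$ near the crossing. Every other patch meets Fermi lines of at most one type. Patches that meet none give zero for small $t$.

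Call a layer *resonant* if its Fermi line meets the patch. The other layers can be eliminated exactly by Löwdin's partitioning [13]. This leaves a periodic chain $h_{\rm eff}(E)$ of resonant layers. The end-to-end resolvent of a tridiagonal segment is the product of its hoppings divided by its determinant. At $E=0$ the site energies, and the hopping between successive resonant layers $l$ and $l+n$, are therefore

$$x_l=\xi_l+O(t^2),\qquad \tau=\frac{t_l\cdots t_{l+n-1}}{\prod_{p=1}^{n-1}(-\xi_{l+p})}\,[1+O(t^2)] . \tag{17}$$

These estimates can be differentiated in $\mathbf k$, so $|\tau|\asymp t^n$ and $\nabla\tau=O(\tau)$. The signs of the hoppings can be absorbed in the basis and in a shift of $\theta$ by $\pi$, and we take them positive.

A true band satisfies $E=\lambda(E,\theta)$, where $\lambda$ is an eigenvalue of $h_{\rm eff}(E)$. Since $\partial_Eh_{\rm eff}=O(t^2)$, its velocity is $\partial_\theta\lambda\,[1+O(t^2)]$. By (6), replacing $h$ by $h_{\rm eff}(0)$ changes $\mathcal D[\chi]$ only by a factor $1+O(t^2)$. From now on $E_m$ and $\nu_m$ refer to $h_{\rm eff}(0)$.

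With one resonant layer, $E=x+2\tau\cos\theta$ and $\tau\asymp t^N$. Then

$$\mathcal D[\chi]\simeq2\oint\frac{dk_\parallel}{|\nabla\xi|}\,\chi\,\tau^2\asymp t^{2N}. \tag{18}$$

For $N=2$ this is the $t^4$ law, with the coefficient found in Ref. [3].

At a crossing there are two site energies $x$ and $y$, one for each type. Because $J\ne0$, we can use $s=(x+y)/2$ and $\delta=x-y$ as coordinates in a box $|\delta|<\varepsilon$, $|s|<2\varepsilon$ that contains the patch. For $\sin\theta\neq0$,

$$|E_m-s|\le\tfrac12|\delta|+O(t),\qquad \partial_sE_m=1+O(t),\qquad |\partial_\delta E_m|\le\tfrac12+O(t).$$

So $E_m=0$ defines one curve $s(\delta)$, of bounded slope, and

$$\mathcal D[\chi]\simeq\sum_m\Big\langle\int d\delta\;\frac{\chi}{J}\,\nu_m^2\Big\rangle , \tag{19}$$

with the integrand evaluated on that curve.

Suppose that two single layers cross, at distance $r\le N/2$. The hoppings are $\tau_1\asymp t^r$ and $\tau_2\asymp t^{N-r}$. With $R=|\tau_1+\tau_2e^{i\theta}|$,

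$$E_\pm=s\pm\sqrt{\delta^2/4+R^2},\qquad \nu_\pm^2=\frac{4\tau_1^2\tau_2^2\sin^2\theta}{\delta^2+4R^2}.$$

Put $\delta=t^ru$. Since $R\ge\tau_1|\sin\theta|$, we have $\nu_\pm^2\le Ct^{2N-2r}/(1+u^2)$. At fixed $u$ the point on the curve tends to the crossing. Dominated convergence then gives

$$\boxed{\ \mathcal D[\chi]\simeq\frac{4\pi}{J}\,\tau_1^2\tau_2^2\Big\langle\frac{\sin^2\theta}{|\tau_1+\tau_2e^{i\theta}|}\Big\rangle\asymp t^{2N-r}\ } \tag{20}$$

with all quantities taken at the crossing. For $r<N/2$ this reduces to $2\pi\tau_1\tau_2^2/J$. For the plane-chain model, $\tau_1=\tau_2=t$ and it equals $16t^3/3J$. This agrees with (14), which was derived independently.

## V. Mirror-symmetric stacks

A mirror plane makes partner layers resonant together. The effective chain inherits the symmetry, so partners have exactly equal site energies.

Consider first a line shared by partners $r\le N/2$ apart. The bands are $x\pm|\tau_1+\tau_2e^{i\theta}|$, with $\tau_1\asymp t^r$ and $\tau_2\asymp t^{N-r}$. Each has $\langle\nu^2\rangle=\frac12\min(\tau_1^2,\tau_2^2)$, so

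$$\mathcal D[\chi]\simeq\oint\frac{dk_\parallel}{|\nabla\xi|}\,\chi\,\min(\tau_1^2,\tau_2^2)\asymp t^{2N-2r}. \tag{21}$$

At a crossing, let the two types lie at distances $p_1<p_2$ from a mirror plane, with $0\le p_1<p_2\le N/2$. Define

$$n_1=\min(2p_1,N-2p_2),\qquad n_2=p_2-p_1,\qquad n_3=\max(2p_1,N-2p_2),$$

so that $n_1+2n_2+n_3=N$. If $n_3=0$, both types are single layers and (20) applies, so we assume $n_3>0$. Call $A$ the type whose members are $n_1$ apart, and $B$ the other. For $n_1>0$,

$$h_{\rm eff}=\begin{pmatrix}x+\tau_1\hat\sigma_x&\tau_2\\ \tau_2&y+\tau_3(\hat\sigma_x\cos\theta+\hat\sigma_y\sin\theta)\end{pmatrix},\qquad \tau_i\asymp t^{n_i}. \tag{22}$$

For $n_1=0$, $A$ is one layer coupled by $\tau_2$ to both $B$ layers. We indicate the changes for this case as we go. Both bounds will be expressed through the non-increasing function

$$g(X)=\min\Big\{t^{n_2},\ t^{n_3},\ \frac{t^{2n_2}}{X},\ \frac{t^{n_1+2n_2}}{X^2}\Big\},\qquad 0<X\le1 . \tag{23}$$

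### A. Upper bound

Let $(u_A,u_B)$ be a normalized zero-energy eigenvector, with weights $w_A=|u_A|^2$ and $w_B=|u_B|^2$. The Bloch phase can be placed on any bond. The Hellmann-Feynman theorem therefore gives one bound on the velocity for each bond:

$$|\nu|\le\min\{\tau_1w_A,\ \tau_3w_B,\ 2\tau_2\sqrt{w_Aw_B}\}. \tag{24}$$

The two block rows of the eigenvalue equation give

$$\sqrt{w_A}\,\min_\pm|x\pm\tau_1|\le\tau_2\sqrt{w_B},\qquad \sqrt{w_B}\,\min_\pm|y\pm\tau_3|\le\tau_2\sqrt{w_A}. \tag{25}$$

Let $\rho$ be the smallest of the four numbers $|\delta\pm\tau_1\pm\tau_3|$. The two minima in (25) add up to at least $\rho$, so $\min(w_A,w_B)\le4\tau_2^2/\rho^2$. Inserting this in (24), and using $\tau_3\le C\tau_1$, we obtain $|\nu|\le Cg(\rho)$.

For $n_1=0$, omit the first entry of (24), delete $\tau_1$ from (25) and from $\rho$, and replace $\tau_2$ by $\sqrt2\tau_2$ in (25). The conclusion is unchanged, because the last entry of (23) is then redundant.

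Along each curve in (19), the functions $\delta\pm\tau_1\pm\tau_3$ have derivative $1+O(t)$ with respect to $\delta$. Using them in turn as integration variables gives

$$\mathcal D[\chi]\le C\int_0^1g(X)^2\,dX . \tag{26}$$

### B. Lower bound

Take $X=x-\tau_1$ and $y$ as coordinates. Keep only the strip $t^{n_2}\le X\le\varepsilon'$, $|y|\le\varepsilon'$, where the constant $\varepsilon'$ is small enough that $\chi=1$ there. In the strip, (25) gives $w_A\le Cw_B$, so $w_B$ is bounded below.

Eliminating $A$ leaves a two-site chain. Its hoppings are $\tau_3$ and $\tau_e$, and both sites have energy $y_e$:

$$\tau_e=\frac{\tau_1\tau_2^2}{X(X+2\tau_1)},\qquad y_e=y-\frac{\tau_2^2(X+\tau_1)}{X(X+2\tau_1)} .$$

For $n_1=0$ we have instead $X=x$, $|\tau_e|=\tau_2^2/X$ and $y_e=y-\tau_2^2/X$. In both cases $\min(\tau_3,|\tau_e|)\asymp g(X)$ in the strip.

The Bloch phase lies on the $B$ bond. Hence $\nu=w_B\nu_e$, where $\nu_e$ is the velocity of the two-site chain, and

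$$\nu_e^2=\frac{\tau_3^2\tau_e^2\sin^2\theta}{|\tau_3+\tau_ee^{i\theta}|^2}\ge\tfrac14\min(\tau_3^2,\tau_e^2)\sin^2\theta .$$

The quantities $\tau_3$, $\tau_e$ and $y_e-y$ are $O(t)$ in the strip, and so are their $y$ derivatives. Each band $y_e\pm|\tau_3+\tau_ee^{i\theta}|$ therefore passes through zero once, at $y=O(t)$, with slope $1+O(t)$. Applying (6) to both chains,

$$\mathcal D[\chi]\ge\frac1C\int dX\int dy\,|\nu_e|\ge\frac1{C'}\int_{t^{n_2}}^{\varepsilon'}g(X)^2\,dX . \tag{27}$$

### C. The exponent

The function $g$ equals $g_0=\min(t^{n_2},t^{n_3})$ up to

$$L=\min\Big\{1,\ t^{2n_2}/g_0,\ \big(t^{n_1+2n_2}/g_0\big)^{1/2}\Big\},$$

and $L\ge t^{n_2}$ because $n_1\le n_3$. Beyond $L$ we have $g\le g_0L/X$, so the integral in (26) is at most $2g_0^2L$. Also $g\ge g_0/4$ up to $\min(2L,1)$, so the integral in (27) is at least $\varepsilon'g_0^2L/32$ for small $t$. The two bounds match.

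If $n_3\le n_2$, then $g_0=L=t^{n_2}$. If $n_3>n_2$, then $g_0=t^{n_3}$, and the three entries of $L$ give the three other exponents in

$$\boxed{\ \mathcal D[\chi]\asymp t^{\beta},\qquad \beta=\max\Big\{2n_3,\ n_2+\frac{n_1+3n_3}2,\ 2n_2+n_3,\ 3n_2\Big\}.\ } \tag{28}$$

All patches contribute non-negative amounts. Equations (18), (20), (21) and (28) therefore establish the table in Sec. I.

The second entry of (28) is at least $N-n_2$, so $\beta\ge\max(N-n_2,3n_2)\ge3N/4$. The other rows of the table are all at least $N$. Thus $\alpha\ge3N/4$ for every generic stack. Equality holds at a crossing with $n_1=n_2=n_3=N/4$, which is possible whenever 4 divides $N$.

Some examples follow, with all layers assumed metallic.

| Stacking sequence | $N$ | $\alpha$, no crossing | $\alpha$, with crossing |
|---|---|---|---|
| Plane, chain | 2 | 4 | 3 |
| Three inequivalent layers | 3 | 6 | 5 |
| Two planes and a chain, as in YBCO | 3 | 4 | 3 |
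| Two planes and two chains, as in YBa$_2$Cu$_4$O$_8$ | 4 | 6 | 3 |
| Five symmetric layers, inner pair crossing outer pair | 5 | 6 | 9/2 |

In the last case $(n_1,n_2,n_3)=(1,1,2)$. The velocity is of order $t^2$ along a piece of Fermi line of length $t^{1/2}$, which accounts for the half-integer.

## VI. Sum rule

The Drude peak in (12) is drawn entirely from the background. The function $F(-16t^2/\gamma_1\gamma_2)-1$ is analytic for $\mathrm{Im}\,\omega\ge0$ and falls as $\omega^{-2}$. Its real part is even on the real axis. Closing the contour shows that the limiting line shape obeys

$$\int_0^\infty\big[\mathrm{Re}\,\sigma(\omega)-\sigma_0\big]\,d\omega=0 \tag{29}$$

for all $\Gamma_1$ and $\Gamma_2$. In the clean limit the area missing from the interband term is $8t\sigma_0/3$, which equals the Drude area $\pi D/2$.

As the scattering rates fall, a peak and a pseudogap must therefore develop together, with equal areas. The ratio of the Drude weight to the background measures $t$ without any knowledge of the in-plane bands.

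## VII. Conclusion and Discussion

We have determined the weak-hopping order of the $c$-axis response for any number of layers per cell. The powers $t^2$ and $t^4$ of Ref. [2] describe two layers with disjoint Fermi lines. In general the interband power is set by the shortest distance over which a transition is allowed. The Drude power is set by the positions in the cell of the layers that share a Fermi point.

Crossings matter even though they are isolated points. For two single layers $r$ apart, the velocity rises from $t^N$ to $t^{N-r}$ along a length $t^r$ of Fermi line, and this short piece carries almost all of the Drude weight. A change of doping that creates a crossing can therefore change the power of $t$. For the YBCO sequence it goes from 4 to 3, and for the double-chain sequence from 6 to 3. For $N\ge3$ the exponent always exceeds 2, so the dominance of interband weight found in Ref. [2] extends to these stacks.

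With crossing lines, the plane-chain model has the line shape (12). It fixes the condition $t\gtrsim\sqrt{\Gamma_1\Gamma_2}$ for a visible Drude peak, so a sufficiently clean plane can compensate for a disordered chain.

These are asymptotic results for independent electrons with nearest-layer hopping, and we have made no fit to experiment. Longer-range hopping would open additional paths, and Coulomb local fields [6] are omitted. The classification of Drude exponents applies to the clean metal at zero temperature. It does not cover tangent Fermi lines or form factors that vanish on the Fermi surface. In (28) we have determined the exponent but not the coefficient.
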